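\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}

\begin{document}

\title{Closed testing with e-values on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphical test procedure based on e-values gains power if each intersection hypothesis is tested by a weighted mean instead of a weighted Bonferroni test. The resulting closed test is not consonant. Efficient algorithms have been given for acyclic graphs and for the Holm graph, which leaves out most graphs that return level to an earlier hypothesis. We give an exact algorithm for every graph. It combines the usual graph update with a different removal rule and finds an adjusted e-value among $m$ hypotheses in $O(m^3)$ operations. The method extends to simultaneous confidence bounds. We also determine its limits. Among the local tests formed by the maximum of finitely many monotone weighted means, only a single mean admits a polynomial-time shortcut on all graphs, unless $\mathrm{P}=\mathrm{NP}$. For the graphical Simes procedure, deciding on a single rejection is strongly coNP-complete. Two examples illustrate the algorithm.
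\end{abstract}

\section{Introduction}

\subsection{Shortcuts for closed tests without consonance}

Graphical procedures (\citealp{B09}; \citealp{BSG09}) are a standard way to control the familywise error rate when hypotheses differ in importance. For null hypotheses $H_j$, $j\in M=\{1,\ldots,m\}$, a graph assigns weights $w_j(I)$ to every intersection $H_I=\bigcap_{j\in I}H_j$. The closure principle \citep{MPG76} rejects $H_i$ if all $H_I$ with $i\in I$ are rejected locally. With weighted Bonferroni tests the closed test is consonant, and at most $m$ of the $2^m-1$ intersections have to be inspected \citep{HBM07}.

In sequential experiments, the evidence against $H_j$ often comes as an e-value $e_j$, that is, a non-negative statistic with expectation at most one under $H_j$. The Bonferroni test with p-values $1/e_j$ rejects $H_I$ if $\max_j w_j(I)e_j\ge1/\alpha$. This is wasteful, because the maximum may be replaced by the sum under any dependence. \citet{HL25} call the resulting closed test the \emph{e-graphical} procedure. They show that it also controls the error rate under continuous monitoring and, in a post-hoc sense, at data-dependent levels.

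\begin{definition}\label{def_adj}
For finite e-values $e_1,\ldots,e_m$ and $J\subseteq M$, put
\begin{equation}\label{eq_adj}
e_I=\sum_{j\in I}w_j(I)e_j,\qquad e_J^*=\min_{J\subseteq I\subseteq M}e_I .
\end{equation}
The e-graphical procedure rejects $H_J$ if $e_J^*\ge1/\alpha$. We call $e_i^*=e^*_{\{i\}}$ the \emph{adjusted e-value} of $H_i$. An \emph{exact shortcut} is an algorithm that returns the decisions of a closed test in polynomial time.
\end{definition}

The gain in power destroys consonance, so the sequentially rejective algorithm no longer applies. \citet{VW21} gave an exact shortcut for equal weights, which belong to the Holm graph. \citet{HL25} gave a dynamic program for all directed acyclic graphs, and faster rules for the Holm and fallback graphs. However, a cycle arises as soon as level can return to an earlier hypothesis, as it does in most designs with several doses and endpoints. To our knowledge, no exact shortcut has been available for general graphs. The need for scalable algorithms for closures of e-values is also raised by \citet{dH26}.

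The same difficulty has been present for longer with p-values. \citet{B11} combined graphical weights with the weighted Simes test of \citet{BH97}. For equal weights this gives the procedure of \citet{H88}, which is easy to compute. We know of neither an exact shortcut nor a hardness result for general graphs.

We settle both questions. Theorem~\ref{thm_main} gives an exact shortcut for the e-graphical procedure on every graph, and Theorem~\ref{thm_sci} extends it to confidence bounds. Theorem~\ref{thm_dich} is a dichotomy for tests that take the maximum of several weighted means. Theorem~\ref{thm_simes} shows that the graphical Simes procedure has no exact shortcut unless $\mathrm{P}=\mathrm{NP}$.

\begin{remark}\label{rem_credit}
The positive results rest on classical tools. Reading graphical weights as hitting probabilities of a random walk is not new; see, e.g., \citet{HL25}. We use this reading to turn \eqref{eq_adj} into an optimal stopping problem. Our algorithm is then a form of the state elimination method of \citet{S99}. The same kind of problem occurs in assortment optimization under Markov chain choice \citep{BGG16}. We give full proofs, which allow for ties, lost weight and closed classes of nodes.
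\end{remark}

The next subsection fixes the notation. Section~\ref{sec_method} contains the results, Section~\ref{sec_examples} the examples and Section~\ref{sec_discussion} a discussion. The longer proofs are in the Appendix.

\subsection{Graphical weights}

A \emph{graph} consists of
\begin{itemize}
\item initial weights $w=(w_1,\ldots,w_m)$ with $w_j\ge0$ and $\sum_jw_j\le1$,
\item a matrix $G=(g_{jk})$ with $g_{jk}\ge0$, $g_{jj}=0$ and $\sum_kg_{jk}\le1$.
\end{itemize}
Following \citet{B09}, a node $r$ is \emph{removed} by deleting it and updating, for the remaining nodes $j\ne k$,
\begin{equation}\label{eq_update}
w_j\leftarrow w_j+w_rg_{rj},\qquad
g_{jk}\leftarrow\frac{g_{jk}+g_{jr}g_{rk}}{1-g_{jr}g_{rj}} .
\end{equation}
The fraction is read as zero if $g_{jr}g_{rj}=1$, and the diagonal remains zero. We write $w_j(I)$ and $g_{jk}(I)$ for the weights after all nodes outside $I$ have been removed. In statements about complexity, all input numbers are rational.

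\section{The method}\label{sec_method}

\subsection{Adjusted e-values as a stopping problem}

Let $X_0,X_1,\ldots$ be a Markov chain with initial probabilities $w$ and transition matrix $G$. Any missing probability leads to an absorbing state outside $M$. We write $P_j$ and $E_j$ for the chain started at $j$, and $\tau_I=\min\{n\ge0:X_n\in I\}$. An event that involves $X_{\tau_I}$ is understood to include $\tau_I<\infty$.

\begin{lemma}\label{lem_walk}
For any order of removal and distinct $j,k\in I$,
\[
w_j(I)=P(X_{\tau_I}=j),\qquad g_{jk}(I)=P_j(X_{\tau_{I\setminus\{j\}}}=k).
\]
\end{lemma}

\begin{proof}
This is clear for $I=M$. Assume it for $I$ and remove $r\in I$. The chain first enters $I\setminus\{r\}$ at $j$ in one of two ways. Either it first enters $I$ at $j$, or it first enters $I$ at $r$ and from there first enters $I\setminus\{r\}$ at $j$. This gives $w_j(I)+w_r(I)g_{rj}(I)$.

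Started at $j$, the chain can go to $r$ and back any number of times before it enters $I\setminus\{j,r\}$. The probability that it enters this set at $k$ is therefore
\[
\sum_{n\ge0}\big(g_{jr}(I)g_{rj}(I)\big)^n\big(g_{jk}(I)+g_{jr}(I)g_{rk}(I)\big).
\]
If $g_{jr}(I)g_{rj}(I)=1$, every term is zero. In both cases we obtain \eqref{eq_update}.
\end{proof}

Suppose that the chain pays $e_j$ if it is stopped at $j$, and nothing if it is never stopped. Its expected payment with stopping set $I$ is
\[
v_j^I=E_j\big[e_{X_{\tau_I}};\,\tau_I<\infty\big].
\]
By the Markov property and Lemma~\ref{lem_walk},
\begin{equation}\label{eq_harm}
v_j^I=e_j\ \ (j\in I),\qquad v_j^I=(Gv^I)_j\ \ (j\notin I),\qquad e_I=w\cdot v^I .
\end{equation}
Thus $e_J^*$ is the smallest expected payment among stopping sets that contain $J$. For $r\in I$ we define the \emph{successor mean}
\[
s_r(I)=\sum_{k\in I}g_{rk}(I)e_k=v_r^{I\setminus\{r\}} .
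\]

\subsection{Algorithm to calculate the adjusted e-values}

\begin{algorithm}\label{alg}
Given $J\subseteq M$, start with $I=M$. As long as there is a node $r\in I\setminus J$ with
\[
e_r\ge s_r(I),
\]
remove such a node by \eqref{eq_update}. When there is none, return $I^*=I$ and $e_{I^*}$.
\end{algorithm}

\begin{theorem}\label{thm_main}
The following statements hold for every graph, all $e\in[0,\infty)^m$ and all $J\subseteq M$.
\begin{enumerate}
\item[\textup{(a)}] We have $v^{I^*}\le v^K$ componentwise for every $K\supseteq J$. In particular, $e_{I^*}=e_J^*$.
\item[\textup{(b)}] The set $I^*$ depends neither on the order of the removals nor on $w$.
\item[\textup{(c)}] Algorithm~\ref{alg} uses $O(m^3)$ arithmetic operations, on numbers whose length is polynomial in that of the input.
\end{enumerate}
Hence the e-graphical procedure has an exact shortcut on all graphs, and all $m$ adjusted e-values are obtained in $O(m^4)$ operations.
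\end{theorem}

\begin{proof}
Write $v=v^{I^*}$. For $r\in I$, the strong Markov property gives
\[
v_j^I-v_j^{I\setminus\{r\}}=P_j(X_{\tau_I}=r)\,\big(e_r-s_r(I)\big).
\]
So no removal made by the algorithm increases $v^I$. Since $v^M=e$, we get
\begin{equation}\label{eq_below}
v\le e .
\end{equation}

Next let $r\in I^*\setminus J$. Let $\rho$ be the probability that the chain started at $r$ makes its first visit to $I^*$ after time zero at $r$ itself. Conditioning on this visit shows that
\[
(Gv)_r=\rho e_r+(1-\rho)s_r(I^*).
\]
The algorithm has stopped, so $s_r(I^*)>e_r\ge0$. This implies $\rho<1$, because $\rho=1$ would give $s_r(I^*)=0$. Therefore $(Gv)_r>e_r=v_r$. Together with \eqref{eq_harm} we have
\begin{equation}\label{eq_sub}
v_r<(Gv)_r\ \ (r\in I^*\setminus J),\qquad v_r=(Gv)_r\ \ (r\notin I^*).
\end{equation}

To show (a), let $K\supseteq J$ and $u=v-v^K$. Suppose that $\delta=\max_ju_j>0$ and put $D=\{j:u_j=\delta\}$. By \eqref{eq_below}, $u\le0$ on $K$, so $D$ is disjoint from $K$ and hence from $J$. For $j\in D$, \eqref{eq_harm} and \eqref{eq_sub} yield
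\[
\delta=v_j-(Gv^K)_j\le(Gu)_j\le\delta .
\]
Both inequalities are thus equalities. By \eqref{eq_sub}, the first one gives $j\notin I^*$. The second one gives $\sum_{k\in D}g_{jk}=1$. A chain started in $D$ therefore stays in $D$ and never visits $I^*$. So $v=0$ on $D$, which contradicts $u=\delta>0$ on $D$. This proves (a).

By (a), $v$ is the componentwise minimum of the vectors $v^K$, $K\supseteq J$. It is therefore determined by $G$, $e$ and $J$. By \eqref{eq_sub}, $v$ and $J$ determine $I^*$, which proves (b).

There are at most $m$ removals. Each update, including the new successor means, takes $O(m^2)$ operations. By Lemma~\ref{lem_walk}, the weights that occur are hitting probabilities. After discarding the nodes from which the target set cannot be reached, they are given by non-singular linear systems with coefficients from the input. Cramer's rule then bounds their length, and (c) follows.
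\end{proof}

\begin{remark}
Nodes with $e_r=s_r(I)$ have to be removed as well. For example, let $g_{12}=g_{21}=1$, $w_1>0$, $e_1=e_2>0$ and $J=\{3\}$. Removing node $1$ leaves $e_I$ unchanged, but removing node $2$ afterwards decreases it.
\end{remark}

\subsection{Simultaneous confidence bounds}

We now consider parameters $\theta_1,\ldots,\theta_m$ and, for each $x\in\rr$, an e-value $e_j(x)$ for the hypothesis $\theta_j\le x$.

\begin{assumption}\label{ass}
The functions $e_j\colon\rr\to[0,\infty)$ are continuous and non-increasing, and $e_j(x)\to0$ as $x\to\infty$.
\end{assumption}

This holds for $e_j(x)=\exp\{\lambda(\hat\theta_j-x)-\lambda^2\sigma_j^2/2\}$ with $\lambda>0$ and $\hat\theta_j\sim N(\theta_j,\sigma_j^2)$. We use the information weights of \citet{BKS24}. Fix $q_j\in(0,1)$ and put $Q_j(x)=q_j^{\max(x,0)}$. For a vector $\mu$, stop the chain at each visit to $j$ with probability $Q_j(\mu_j)$. Let $w_j(\mu)$ be the probability that it is stopped at $j$, and put
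\[
e(\mu)=\sum_{j=1}^m w_j(\mu)e_j(\mu_j).
\]

We treat two cases. In the \emph{continuous case}, $\mu_j$ ranges over $\Theta_j=\rr$. In the \emph{grid case}, $\Theta_j$ is a set of at most $r$ points, one of which is $\infty$. We set $Q_j(\infty)=e_j(\infty)=0$. For real $t\in\Theta_i$, define
\begin{equation}\label{eq_proj}
e_i^*(t)=\inf\Big\{e(\mu):\mu\in\prod_j\Theta_j,\ \mu_i\le t\Big\},\qquad
L_i=\sup\{t:e_i^*(t)\ge1/\alpha\},
\end{equation}
where $\sup\emptyset=-\infty$.

Let $\bar\theta_j$ be the smallest element of $\Theta_j$ that is at least $\theta_j$. Then $e(\bar\theta)$ is an e-value, and $e_i^*(t)\le e(\bar\theta)$ whenever $\theta_i\le t$. By Markov's inequality, the probability that $L_i\le\theta_i$ for all $i$ is at least $1-\alpha$, under any dependence.

Suppose that the rows of $G$ sum to one. Then Lemma~\ref{lem_walk} shows that the $\alpha w_j(\mu)$ are the local levels in the dual graph of \citet{BKS24}. Since $e(\mu)\ge\max_jw_j(\mu)e_j(\mu_j)$, the continuous bounds $L_i$ are never smaller than their Bonferroni bounds computed from the p-values $1/e_j(\mu_j)$.

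The projection algorithms of \citet{BK26} use weak forms of consonance. We compute \eqref{eq_proj} without them. Put $A_i=\{x\in\Theta_i:x\le t\}$ and $A_j=\Theta_j$ for $j\ne i$, and define
\[
(Tv)_j=\inf_{x\in A_j}\big\{Q_j(x)e_j(x)+(1-Q_j(x))(Gv)_j\big\}.
\]

\begin{theorem}\label{thm_sci}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[\textup{(a)}] In both cases, $w\cdot T^n0$ is non-decreasing in $n$ and converges to $e_i^*(t)$. In particular, $w\cdot T^n0\ge1/\alpha$ for some $n$ implies $L_i\ge t$.
\item[\textup{(b)}] In the grid case, $e_i^*(t)$ is obtained exactly by one run of Algorithm~\ref{alg} on a graph with at most $m(r+1)$ nodes.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app_sci}. Each step in (a) needs only $m$ univariate minimizations, and stopping early is conservative.

\subsection{Local tests that admit no shortcut}

One may ask whether Theorem~\ref{thm_main} extends to tests that look at several weighted means at once, as the Simes test does. We answer this for evidence on a fixed finite scale.

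Suppose that each $H_j$ has an observed level of evidence $\ell_j\in\{1,\ldots,d\}$. Let $x(I)$ be the vector with components $x_\ell(I)=\sum_{j\in I:\ell_j=\ell}w_j(I)$. It lies in
\[
\Delta=\Big\{x\in[0,\infty)^d:\sum_\ell x_\ell\le1\Big\}.
\]
Fix distinct rational vectors $c^1,\ldots,c^s$ with $0\le c^a_1\le\cdots\le c^a_d$, and put $S(x)=\max_ac^a\cdot x$. The local test rejects $H_I$ if $S(x(I))>1$. We call it a \emph{mean test} if there is an index $a$ such that, for all $x\in\Delta$, the inequalities $S(x)>1$ and $c^a\cdot x>1$ are equivalent.

\begin{theorem}\label{thm_dich}
Fix such a local test. Consider the problem of deciding, from a graph, the levels $\ell_j$ and an index $i$, whether the closed test rejects $H_i$.
\begin{enumerate}
\item[\textup{(a)}] For a mean test, the problem can be solved in polynomial time.
\item[\textup{(b)}] For every other test of this form it is coNP-complete, even if all edges of the graph end in $i$.
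\end{enumerate}
\end{theorem}

The graphical Simes procedure of \citet{B11} rejects $H_I$ locally if
\begin{equation}\label{eq_simes}
p_j\le\alpha\sum_{k\in I:\,p_k\le p_j}w_k(I)\quad\text{for some }j\in I .
\end{equation}
For this test, hardness persists even when the weights and p-values are simple fractions.

\begin{theorem}\label{thm_simes}
Fix a rational $\alpha\in(0,1)$. Deciding whether the closure of \eqref{eq_simes} rejects a given hypothesis is coNP-complete. This remains true for acyclic graphs whose paths have at most two edges, with all weights and p-values having denominators of order $m$.
\end{theorem}

The two theorems are proved in Appendices~\ref{app_dich} and~\ref{app_simes}.

\section{Examples}\label{sec_examples}

\subsection{The Holm graph}

Let $w_j=1/m$ and $g_{jk}=1/(m-1)$ for $j\ne k$. Every reduced graph again has equal weights, so $s_r(I)$ is the mean of the other e-values in $I$. The condition $e_r\ge s_r(I)$ is then equivalent to $e_r\ge e_I$. Algorithm~\ref{alg} can discard the largest e-value outside $J$ for as long as it is at least the current mean. Hence $e_i^*$ is the smallest mean of $e_i$ and an initial segment of the other ordered e-values. This is the adjustment of \citet{VW21}.

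\subsection{Two doses with a secondary endpoint}

Let $H_1,H_2$ be the primary and $H_3,H_4$ the secondary hypotheses for two doses, with
\[
w=\big(\tfrac12,\tfrac12,0,0\big),\qquad
G=\begin{pmatrix}
0&\frac12&\frac12&0\\
\frac12&0&0&\frac12\\
0&1&0&0\\
1&0&0&0
\end{pmatrix}.
\]
This graph has several cycles and is not the Holm graph. Take $\alpha=0.025$ and $e=(70,50,60,24)$. The Bonferroni procedure with p-values $1/e_j$ rejects nothing, because $w_1e_1=35$ and $w_2e_2=25$ are below $1/\alpha=40$.

We run Algorithm~\ref{alg} for $J=\{3\}$. Node $1$ has successor mean $55\le70$ and is removed. This gives $w_2=3/4$, $w_3=1/4$, $g_{23}=1/3$ and $g_{24}=2/3$. Node $2$ now has successor mean $36\le50$ and is removed, which leaves $w_3=w_4=1/2$ and $g_{43}=1$. Node $4$ stays, since $24<60$. Thus $e_3^*=42$. The four runs give
\[
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
I^*&\{1,4\}&\{2,4\}&\{3,4\}&\{4\}\\
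e_i^*&58.5&50&42&24
\end{array}
\]
and the e-graphical procedure rejects $H_1$, $H_2$ and $H_3$.

\section{Discussion}\label{sec_discussion}

The e-graphical procedure can be used with any graph, and software for the Bonferroni version needs only a new rule for choosing the node to remove. A removal is now a step in the search for the least favourable intersection and no longer means a rejection. The search is therefore repeated for each hypothesis. Theorems~\ref{thm_dich} and~\ref{thm_simes} show that the source of computational difficulty is the form of the local test rather than the presence of cycles.

\paragraph{Extension to other means.} The proof of Theorem~\ref{thm_main} uses only that $e_j\ge0$. It applies to every local test that compares a weighted mean of non-negative scores with a critical value that does not depend on $I$. An example is the weighted harmonic mean of p-values \citep{W19} with a common critical value. The validity of that critical value is a separate matter.

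\paragraph{Restrictions and outlook.} We do not know whether all $m$ adjusted e-values can be found in $O(m^3)$ operations in total. For continuous parameters we have proved monotone convergence, but no polynomial bound on the number of iterations. The hardness results concern the worst case. They leave room for exact Simes shortcuts on special graphs and for conservative shortcuts on all graphs.

\begin{thebibliography}{}

\bibitem[Benjamini and Hochberg, 1997]{BH97}
Benjamini, Y. and Hochberg, Y. (1997). Multiple hypotheses testing with weights. {\em Scand. J. Stat.}, 24:407--418.

\bibitem[Blanchet et~al., 2016]{BGG16}
Blanchet, J., Gallego, G., and Goyal, V. (2016). A Markov chain approximation to choice modeling. {\em Oper. Res.}, 64:886--905.

\bibitem[Brannath and Kluge, 2026]{BK26}
Brannath, W. and Kluge, L. (2026). Principles in harmony: Closed testing meets the partitioning principle for computational efficiency. arXiv:2607.04707.

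\bibitem[Brannath et~al., 2024]{BKS24}
Brannath, W., Kluge, L., and Scharpenberg, M. (2024). Informative simultaneous confidence intervals for graphical test procedures. arXiv:2402.13719.

\bibitem[Bretz et~al., 2009]{B09}
Bretz, F., Maurer, W., Brannath, W., and Posch, M. (2009). A graphical approach to sequentially rejective multiple test procedures. {\em Stat. Med.}, 28:586--604.

\bibitem[Bretz et~al., 2011]{B11}
Bretz, F., Posch, M., Glimm, E., Klinglmueller, F., Maurer, W., and Rohmeyer, K. (2011). Graphical approaches for multiple comparison procedures using weighted Bonferroni, Simes, or parametric tests. {\em Biom. J.}, 53:894--913.

\bibitem[Burman et~al., 2009]{BSG09}
Burman, C.-F., Sonesson, C., and Guilbaud, O. (2009). A recycling framework for the construction of Bonferroni-based multiple tests. {\em Stat. Med.}, 28:739--761.

\bibitem[de~Heide, 2026]{dH26}
de~Heide, R. (2026). Dynamic $e$-closure for online hypotheses with any-time-valid evidence: closure principles and projective mergers. arXiv:2608.09927.

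\bibitem[Garey and Johnson, 1979]{GJ79}
Garey, M.~R. and Johnson, D.~S. (1979). {\em Computers and Intractability}. Freeman.

\bibitem[Hartog and Lei, 2025]{HL25}
Hartog, W. and Lei, L. (2025). Family-wise error rate control with e-values. arXiv:2501.09015.

\bibitem[Hommel, 1988]{H88}
Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. {\em Biometrika}, 75:383--386.

\bibitem[Hommel et~al., 2007]{HBM07}
Hommel, G., Bretz, F., and Maurer, W. (2007). Powerful short-cuts for multiple testing procedures with special reference to gatekeeping strategies. {\em Stat. Med.}, 26:4063--4073.

\bibitem[Marcus et~al., 1976]{MPG76}
Marcus, R., Peritz, E., and Gabriel, K.~R. (1976). On closed testing procedures with special reference to ordered analysis of variance. {\em Biometrika}, 63:655--660.

\bibitem[Sonin, 1999]{S99}
Sonin, I. (1999). The elimination algorithm for the problem of optimal stopping. {\em Math. Methods Oper. Res.}, 49:111--123.

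\bibitem[Strauch, 1966]{S66}
Strauch, R.~E. (1966). Negative dynamic programming. {\em Ann. Math. Stat.}, 37:871--890.

\bibitem[Vovk and Wang, 2021]{VW21}
Vovk, V. and Wang, R. (2021). E-values: Calibration, combination and applications. {\em Ann. Stat.}, 49:1736--1754.

\bibitem[Wilson, 2019]{W19}
Wilson, D.~J. (2019). The harmonic mean p-value for combining dependent tests. {\em Proc. Natl. Acad. Sci. USA}, 116:1195--1200.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm_sci}}\label{app_sci}

\subsection{A lemma on partial stopping}

We need a standard fact from dynamic programming with non-negative costs (cf.\ \citealp{S66}). For each $j$, let $O_j\subset[0,1]\times[0,\infty)$ be a non-empty compact set of \emph{options}. Under a choice $o=((\kappa_j,b_j))_j\in\prod_jO_j$, the chain is stopped at each visit to $j$ with probability $\kappa_j$ and then pays $b_j$. Let $v^o_j$ be its expected payment when started at $j$. Define
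\[
(Tv)_j=\min_{(\kappa,b)\in O_j}\{\kappa b+(1-\kappa)(Gv)_j\}.
\]

\begin{lemma}\label{lem_bellman}
The sequence $T^n0$ increases to a vector $v^*$. We have $v^*\le v^o$ for all $o$, with equality for some $o$.
\end{lemma}

\begin{proof}
Put $(T_ov)_j=\kappa_jb_j+(1-\kappa_j)(Gv)_j$. Then $T_o^n0$ is the expected payment during the first $n$ visits, so $T_o^n0$ increases to $v^o$. The maps $T$ and $T_o$ are monotone, $T\le T_o$ and $T0\ge0$. Hence $T^n0$ increases to some $v^*$, and $v^*\le v^o$ for every $o$.

Since $T$ is Lipschitz in the maximum norm, $Tv^*=v^*$. Choose $o$ so that it attains all minima in $Tv^*$. Then $T_ov^*=v^*$, and $0\le v^*$ gives $T_o^n0\le v^*$ for all $n$. Therefore $v^o\le v^*$.
\end{proof}

\subsection{Proof of Part (a)}

The value $e(\mu)$ is the expected payment under the options $(Q_j(\mu_j),e_j(\mu_j))$. In the grid case the option sets are finite, and Lemma~\ref{lem_bellman} is the assertion.

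Consider the continuous case. On $(-\infty,0]$ we have $Q_j=1$, and $e_j$ is non-increasing. So neither $T$ nor the infimum in \eqref{eq_proj} changes if $\mu_j$ is restricted to $[0,\infty)$ for $j\ne i$, and $\mu_i$ to $[\min(t,0),t]$. By Assumption~\ref{ass}, the option sets become compact if we also allow $\mu_j=\infty$ for $j\ne i$. This does not change $T$.

It remains to show that it does not change the infimum either. Given $\mu$, replace its infinite components by $N$ and call the result $\mu^N$. Run both stopping rules on the same path and with the same uniform random numbers. Either they have the same outcome, or the rule for $\mu^N$ stops earlier, at a node $j$ with $\mu_j=\infty$. Hence
\[
e(\mu^N)\le e(\mu)+\max_je_j(N).
\]
The last term tends to zero as $N\to\infty$, and Lemma~\ref{lem_bellman} completes the proof.

\subsection{Proof of Part (b)}

Let $B>0$ be an upper bound for all e-values on the grids. All iterates $T^n0$ lie in $[0,B]^m$. We have $(Tv)_j=\varphi_j((Gv)_j)$ with
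\[
\varphi_j(y)=\min_{(\kappa,b)\in O_j}\{\kappa b+(1-\kappa)y\},\qquad 0\le y\le B .
\]
This function is concave and consists of $n_j\le r$ linear pieces with slopes in $[0,1]$.

Let $(\pi_{j0},b_{j0})$ be an option that gives the first piece. Let $b_{j1},\ldots,b_{j,n_j-1}$ be the break points, and let $\pi_{jh}$ be the decrease of the slope at $b_{jh}$. Finally, put $b_{jn_j}=B$ and let $\pi_{jn_j}$ be the last slope. Then
\begin{equation}\label{eq_slices}
\varphi_j(y)=\pi_{j0}b_{j0}+\sum_{h=1}^{n_j}\pi_{jh}\min(b_{jh},y),\qquad\sum_{h=0}^{n_j}\pi_{jh}=1 .
\end{equation}

Form a graph with nodes $(j,h)$, $0\le h\le n_j$. Give $(j,h)$ the initial weight $w_j\pi_{jh}$ and the e-value $b_{jh}$, and give the edge from $(j,h)$ to $(k,h')$ the weight $g_{jk}\pi_{kh'}$. Let $J=\{(j,0):j\in M\}$. Choosing a set that contains $J$ is the same as choosing among the options $(1,b_{jh})$ and $(0,0)$ at each node, where the second option is excluded for $h=0$.

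Write $\bar u_k=\sum_h\pi_{kh}u_{kh}$. The operator of Lemma~\ref{lem_bellman} for the new graph is
\[
(\widetilde Tu)_{j0}=b_{j0},\qquad(\widetilde Tu)_{jh}=\min\{b_{jh},(G\bar u)_j\}\quad(h\ge1).
\]
By \eqref{eq_slices} and induction, $\overline{\widetilde T^n0}=T^n0$ for all $n$. By Lemma~\ref{lem_bellman} and Part~(a), the value $e_J^*$ in the new graph is therefore $\lim_nw\cdot T^n0=e_i^*(t)$. Theorem~\ref{thm_main} shows that Algorithm~\ref{alg} returns it. \qed

\section{Proof of Theorem~\ref{thm_dich}}\label{app_dich}

Part (a) is Theorem~\ref{thm_main} with $e_j=c^a_{\ell_j}$. For (b), a set $I\ni i$ that is not rejected locally certifies that $H_i$ is retained, and it can be checked in polynomial time. So the problem is in coNP. Below, $\delta_\ell$ is the $\ell$th unit vector of $\rr^d$.

\subsection{A corner of the acceptance region}

Let $R$ be the set of interior points $x$ of $\Delta$ with $S(x)>1$. Its closure contains every $x\in\Delta$ with $S(x)>1$. Since the test is not a mean test, $R$ is non-empty.

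The set $R$ is the union of the convex sets $R_a=\{x\in\operatorname{int}\Delta:c^a\cdot x>1\}$. If $R_a$ is non-empty, then $c^a_d>1$, so $R_a$ contains all interior points close to $\delta_d$. Hence $R$ is connected.

The relatively closed sets $\{x\in R:c^a\cdot x=S(x)\}$ cover $R$. If one of them were all of $R$, the test would be a mean test by continuity. By connectedness, two of them share a point $y$, say those for $a=1,2$. The point $x^*=y/S(y)$ satisfies
\begin{equation}\label{eq_corner}
x^*\in\operatorname{int}\Delta,\qquad c^1\cdot x^*=c^2\cdot x^*=S(x^*)=1 .
\end{equation}
These are linear equations and inequalities with rational coefficients, so we may take $x^*$ rational.

By \eqref{eq_corner}, the distinct vectors $c^1$ and $c^2$ are not proportional, and $c_d^1,c_d^2>0$. Choose $k$ with $c^1_k/c^1_d\ne c^2_k/c^2_d$, and let $\lambda\in(0,1)$ be the average of these two ratios. For $\xi=\lambda\delta_d-\delta_k$, the numbers $c^1\cdot\xi$ and $c^2\cdot\xi$ are non-zero and have opposite signs. Consequently,
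\begin{equation}\label{eq_pin}
S(x^*+\varepsilon\xi)\le1\iff\varepsilon=0 .
\end{equation}
Since $x^*$ is an interior point, there is a rational $\eta>0$ such that $z=x^*-\frac\eta2(\delta_k+\lambda\delta_d)$ is non-negative and $\eta+\sum_\ell z_\ell\le1$. All these constants depend only on the test.

\subsection{The reduction}

The problem \textsc{Partition} asks whether positive integers $a_1,\ldots,a_n$ with sum $A$ have a subset with sum $A/2$. It is NP-complete \citep{GJ79}. Given an instance, introduce
\begin{itemize}
\item nodes $Z_\ell$, $1\le\ell\le d$, of level $\ell$ and initial weight $z_\ell$, with an edge of weight $1$ from $Z_\ell$ to $Z_d$ for $\ell<d$;
\item nodes $Y_u$, $1\le u\le n$, of level $k$ and initial weight $\eta a_u/A$, each with an edge of weight $\lambda$ to $Z_d$.
\end{itemize}
The hypothesis to be tested is $Z_d$.

Adding a missing node $Z_\ell$ to a set $I\ni Z_d$ moves weight from level $d$ to level $\ell$, which does not increase $S$. So $Z_d$ is retained if and only if some set $I$ that contains all $Z_\ell$ is not rejected locally. For such a set, put $\sigma=\sum_{u:Y_u\notin I}a_u/A$. Then
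\[
x(I)=z+\eta(1-\sigma)\delta_k+\eta\sigma\lambda\delta_d=x^*+\eta\big(\sigma-\tfrac12\big)\xi .
\]
By \eqref{eq_pin}, $H_I$ is not rejected if and only if $\sigma=1/2$. Hence $Z_d$ is retained exactly if the instance has a solution. \qed

\section{Proof of Theorem~\ref{thm_simes}}\label{app_simes}

Membership in coNP follows as in Appendix~\ref{app_dich}. We reduce from \textsc{Exact Cover by 3-Sets}, which is NP-complete \citep{GJ79}. We are given $N$ three-element subsets of $\{1,\ldots,n\}$, where $n=3h$, and ask whether some of them partition this set. We may assume that $N>h$, since the question is trivial otherwise.

We use levels $\ell\in\{-n,\ldots,n\}$, where a lower level now means a smaller p-value. The graph has
\begin{itemize}
\item a node $U_\ell$ of level $\ell$ and initial weight $0$ for every $\ell\ne0$, with an edge of weight $1$ from $U_\ell$ to $U_{-n}$ for $\ell\ne-n$;
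\item a node $Y_C$ of level $0$ and initial weight $1/N$ for every given subset $C$, with edges of weight $1/6$ to $U_u$ and $U_{-u}$ for each $u\in C$.
\end{itemize}
Put $b_\ell=1$ for $\ell\ne0$, $b_0=6(N-h)$ and $B_\ell=\sum_{k\le\ell}b_k$, so that $B_n=6N$. A node of level $\ell$ receives the p-value
\[
\pi_\ell=\frac{\alpha(B_\ell+1/2)}{6N}\quad(\ell<n),\qquad\pi_n=1 .
\]
These values increase strictly in $\ell$. The graph and the numbers have the form stated in the theorem. The hypothesis to be tested is $U_{-n}$.

For $I\ni U_{-n}$, let $F_\ell(I)$ be $6N$ times the total weight of the nodes of $I$ with level at most $\ell$. This is an integer, and $F_n(I)=6N$. Condition \eqref{eq_simes} never holds at level $n$. At a level $\ell<n$ that occurs in $I$, it fails if and only if $F_\ell(I)\le B_\ell$. At a level that does not occur in $I$, we have $F_\ell(I)=F_{\ell-1}(I)$, while $B_\ell\ge B_{\ell-1}$. Therefore $H_I$ is not rejected locally if and only if
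\begin{equation}\label{eq_accept}
F_\ell(I)\le B_\ell\quad\text{for all }\ell .
\end{equation}

Adding a missing node $U_\ell$ to $I$ moves weight from level $-n$ to level $\ell$ and preserves \eqref{eq_accept}. We may thus assume that $I$ contains all $U_\ell$. Let $\mathcal C$ be the family of subsets $C$ with $Y_C\notin I$. The levels $u$ and $-u$ then both carry the weight
\[
|\{C\in\mathcal C:u\in C\}|/(6N).
\]
By this symmetry, and by that of the $b_\ell$,
\[
F_{-\ell-1}(I)+F_\ell(I)=6N=B_{-\ell-1}+B_\ell\qquad(0\le\ell<n).
\]
So \eqref{eq_accept} holds if and only if $F_\ell(I)=B_\ell$ for all $\ell$.

These equalities imply that each $u$ lies in exactly one member of $\mathcal C$. Conversely, an exact cover has $h$ members and leaves the weight $(N-h)/N=b_0/(6N)$ at level zero, so it yields these equalities. Hence $U_{-n}$ is retained if and only if an exact cover exists. \qed

\end{document}
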